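\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lng}{\mathrm{lg}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\topic}[1]{\par\bigskip\noindent$\bullet$ {\bf #1}}
\newcommand{\heading}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}
\newenvironment{plain}[1]{\par\medskip\noindent{\bf #1.}}{\par\medskip}
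\newenvironment{pf}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}

\title{Twisted traces on quantum tori\\
and an exact mirror formula in $K$-theory\\
for all flag manifolds $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.-H.~Liu, K.~Liu and S.-T.~Yau computed the integrals
$\int_Xe^{H\cdot t}\cap\one_d$ for flag manifolds $X$ of type $A$.
These determine the fundamental hypergeometric series of $X$ implicitly.
We give a finite, explicit formula for the equivariant $K$-theoretic
refinement $J_d$ of the class $\one_d$, for every simple group $G$, every
parabolic subgroup $P$ and every degree $d$.
For $G/B$ it is a sum of products of reciprocal $q$-Pochhammer symbols, one
for each positive root, with positive coefficients read off from a quantum
torus. Groups that are not simply laced are treated by a trace twisted by a
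diagram automorphism. A push-forward formula then gives $G/P$.
The classes $\one_d$ and the integrals above follow in all types, as does
Labelle's positivity conjecture for simply laced groups.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and outline.}

\heading{Introduction.}
The fundamental hypergeometric series of a flag manifold $X$, also called its
small $J$-function, is the generating series of certain classes
$\one_d\in H^*(X)(\hbar)$. The main result of [L-L-Y] is an exact expression
for $\int_Xe^{H\cdot t}\cap\one_d$ when $X=Fl_{r_1,\ldots,r_I}(\C^n)$.
Its proof uses hyper-Quot-schemes, which are special to type $A$.
The aim of this paper is to remove the restriction on the type and, at the same
time, to pass from cohomology to equivariant $K$-theory, where $\one_d$ is
replaced by a finer class $J_d$.

Much has been proved in cohomology since [L-L-Y]. Closed formulas for the
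classical groups are in [B-CF-K], and flag bundles of type $A$ are treated in
[CF-K]. For arbitrary $G$ the series is characterized by the Toda lattice [Ki]
or by Whittaker vectors [Br]. Chow [Ch] related it, for every $G/P$, to an
integral over Rietsch's mirror [Ri]; see also [Lam] for $G/B$.

Less is known in $K$-theory. Formulas of hypergeometric type exist for flag
manifolds of type $A$ and their twisted theories ([G-L], [Ta], [Ya]).
For simply laced $G$, Braverman and Finkelberg [B-F1] proved that the $J_d$ of
$G/B$ obey the fermionic recursion of [FFJMM]. Iterating it gives a sum over
chains whose length grows with $d$, with many spurious poles. For the other
groups that recursion computes a different object [B-F2]. Kato [Kat] describes
the quantum $K$-theory of all $G/P$ through semi-infinite flag manifolds, and
the recent preprint [qT] derives difference equations for $G/B$ by that route.
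We know of no earlier formula of hypergeometric type in $K$-theory that covers
all groups, or even the complete flag manifolds of $F_4,E_6,E_7,E_8$.

Our main result, Theorem 3.3.1, is that for every $G/B$
\begin{equation}\label{intro}
 J_d\;=\;\frac1{(q)_d}\sum_m
 \frac{c_{d,m}(q)\,q^{\theta(m)}z^{\eta(m)}}
      {\prod_{k=1}^N(qz^{\beta_k};q)_{\overline m_k}}\,.
\end{equation}
Here $\beta_1,\ldots,\beta_N$ are the positive roots and $m$ runs over a finite
subset of a lattice that does not depend on $d$. The exponents $\theta$ and
$\eta$ are explicit, and are quadratic and linear in $m$ respectively. The
$c_{d,m}$ are the coefficients of $Y_1^{d_1}\cdots Y_\ell^{d_\ell}$, where the
$Y_j$ are fixed Laurent polynomials with positive coefficients in
$q$-commuting variables. Theorem 3.4.1 writes $J_d$ and $\one_d$ for every
$G/P$ as finite sums of products of those for $G/B$.
Corollary 3.4.2 evaluates the integral of [L-L-Y] in all types.

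The proof has three steps. We first prove a recursion for $G/B$ that is valid
in every type (Sec.~2). We then solve it by a twisted trace on a quantum torus:
moving an element once around the trace performs one step of the recursion
(Sec.~3.1--3.3). Finally we apply localization to the map between the graph
spaces of $G/B$ and $G/P$ (Sec.~3.4).

Several ideas are borrowed. The recursion is that of [B-F1] when $G$ is simply
laced. Otherwise it is modelled on the fermionic sums of [HKOTY], and similar
operators occur in [DF-K]. It may overlap with [qT], and we claim no priority
for it. The map $\phi$ of Sec.~3.1 is Feigin's homomorphism [Be]. The $Y_j$
quantize terms of the potential of [Ri] and [B-K]; such ratios of quantum
minors appear in [K-O-Y], and their commutation relations are Kashiwara's
$q$-boson relations [Kas]. Quantum tori were used for $q$-Whittaker functions
of type $A$ in [G-L-O]. The last step rests on Woodward's theorem [Wo].
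The cohomological limit of \eqref{intro} is what one gets by expanding the
mirror integral of [Lam] and [Ch] formally in a torus chart, so the advance
over those works lies in $K$-theory.

\heading{Outline.}
\begin{quote}\small
1. Essential background and notations.\\[.5ex]
2. A recursion for $G/B$ in every type.\\
\hspace*{1em}2.1 The operator $\cT$.\\
\hspace*{1em}2.2 The series $J$ as a fixed vector of $\cT$.\\[.5ex]
3. An exact computation of $J_d$ from a twisted trace.\\
\hspace*{1em}3.1 The quantum torus of a reduced word.\\
\hspace*{1em}3.2 The twisted trace.\\
\hspace*{1em}3.3 An exact expression for $G/B$.\\
\hspace*{1em}3.4 An exact expression for $G/P$.\\[.5ex]
4. Remarks on the Hori--Vafa conjecture.
\end{quote}

\section{Essential background and notations.}

This section fixes notation and states the known results that we use.

\topic{Roots and line bundles.}
Let $G$ be a simple, simply connected complex group and $T\subset B\subset P$
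a maximal torus, a Borel subgroup and a parabolic subgroup. The simple roots
$\alpha_i$ and fundamental weights $\omega_i$ are indexed, in any order, by
$I=\{1,\ldots,\ell\}$. Write $R^+$ and $W$ for the positive roots and the Weyl
group, and $I_P$, $R_P^+$, $W_P$ for the data of the Levi subgroup of $P$.
We identify $H_2(G/B)$ with $\Z^I$ by $d=\sum d_i\alpha_i^\vee$, and
$H_2(G/P)$ with $\Z^I/\Z^{I_P}$. Put $|d|=\sum d_i$.

For a weight $\mu$, let $z^\mu$ be the homogeneous line bundle on $G/B$ of
degree $-\pair\mu d$ on curves of class $d$, and let $y_\mu=-c_1(z^\mu)$.
The $z^\mu$ form a basis of $K_G(G/B)$, and the cotangent bundle has class
$\sum_{\beta\in R^+}z^\beta$. Equivariant classes on $G/P$ are the
$W_P$-invariant classes on $G/B$. For $\pi:G/B\to G/P$, the push-forwards in
$K$-theory and in cohomology are
\begin{equation}\label{push}
 \pi_*f=\sum_{w\in W_P}w\,\frac{f}{\prod_{\beta\in R_P^+}(1-z^\beta)}\,,
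 \qquad
 \pi_*f=\sum_{w\in W_P}w\,\frac{f}{\prod_{\beta\in R_P^+}y_\beta}\,.
\end{equation}

\topic{The classes $\one_d$ and $J_d$.}
For $X=G/P$ let $\ev:\overline{\mathcal M}_{0,1}(X,d)\to X$ be the evaluation
map, $L$ the cotangent line at the marked point, and $\psi=c_1(L)$. Set
$\one_0=J_0=1$ and
\[
 \one^X_d(\hbar)=\ev_*\frac1{\hbar(\hbar-\psi)}\,,\qquad
 J^X_d(z,q)=\ev_*\frac1{(1-q)(1-qL)}
\]
in $G$-equivariant cohomology and $K$-theory. The non-equivariant limit of
$\one_d^X$ is the class $\one_d$ of [L-L-Y], whose parameter $\alpha$ is
$-\hbar$. We drop the superscript for $X=G/B$ and put $J=\sum_dJ_dQ^d$.
By Riemann--Roch,
\begin{equation}\label{limit}
 \one_d=\lim_{\varepsilon\to0}\varepsilon^{2|d|}J_d
 \qquad\text{for}\quad
 q=\exp(-\varepsilon\hbar),\quad z^\mu=\exp(-\varepsilon y_\mu).
\end{equation}

\topic{Zastava spaces.}
Let $Z^d$ be the variety of tuples of polynomials
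$g_i(\zeta)\in V_{\omega_i}[\zeta]$, $i\in I$, that satisfy the Pl\"ucker
relations, such that the highest weight coordinate of $g_i$ is monic of degree
$d_i$ and the other coordinates have smaller degree. The coefficient of
$\zeta^{d_i-k}$ in a coordinate of weight $\omega_i-\gamma$ is given the
character $q^kz^\gamma$.

\begin{stmt}{Fact 1.1 [zastava]}
{\rm([F-M], [B-F1], [B-F2].)}
\begin{itemize}
\item[\rm(1)] $Z^d$ is irreducible of dimension $2|d|$ and has rational
singularities. The character of $\C[Z^d]$ is $J_d$.
\item[\rm(2)] Restrict to the locus where the $|d|$ zeros of the monic
coordinates are distinct, and order these zeros. Then $Z^d$ becomes a trivial
bundle over the space of zeros. Its fiber is $\mathbb A^{|d|}$, with $d_i$
coordinates of $T$-character $z^{\alpha_i}$.
\end{itemize}
\end{stmt}

\noindent
In particular $J_d$ is a rational function. Its denominator is a product of
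factors $1-q^kz^\gamma$ with $k\ge1$ and $\gamma\in\sum\N\alpha_i$.

\topic{Poles in $q$.}
The next fact is Givental's fixed-point recursion.

\begin{stmt}{Fact 1.2 [residues]}
{\rm(Cf.\ [Gi], [Ya].)} Let $z$ be generic. Apart from roots of unity, the
poles of $J$ in $q\in\C^\times$ are simple and lie at points $q_0$ with
$q_0^kz^\beta=1$, where $\beta\in R^+$ and $k\ge1$. There
\[
 \operatorname{Res}_{q=q_0}J(z,q)=C\cdot Q^{k\beta^\vee}J(s_\beta z,q_0),
\]
with $C$ independent of $Q$.
\end{stmt}

\noindent
The usual argument works in any type. Apply $T$-localization to the fiber of
$\ev$ over the base point $o$. If the marked point lies on a contracted
component, then $T$ acts trivially on $L$ and the poles are roots of unity.
Otherwise it lies on a $k$-fold cover of the invariant curve from $o$ to
$s_\beta o$, and $L$ has a character $u$ with $u^k=z^\beta$. The cover
contributes $1/(1-qu)$ times a factor independent of $d$. The node and the rest
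of the curve, summed over all fixed loci, contribute
$(1-u^{-1})J_{d-k\beta^\vee}(s_\beta z,u^{-1})$. This value is finite because
$s_\beta\beta$ is a negative root.

\topic{Graph spaces.}
The stack $M_d(X)=\overline{\mathcal M}_{0,0}(\PP^1\times X,(1,d))$ is smooth,
proper and irreducible [K-P]. Its $\C^\times$-fixed loci $\cF_{d_0,d_\infty}$
consist of a horizontal line with curves of degrees $d_0$ and $d_\infty$
attached over $0$ and $\infty$. Push the contribution of $\cF_{d_0,d_\infty}$
in the localization formula forward to $X$. The result is ([G-L])
\begin{equation}\label{local}
 J^X_{d_0}(z,q)\,J^X_{d_\infty}(z,q^{-1}),\qquad\text{respectively}\qquad
 \one^X_{d_0}(\hbar)\,\one^X_{d_\infty}(-\hbar).
\end{equation}
The collapsing morphism
$M_d(G/B)\to\prod_i\PP(H^0(\mathcal O(d_i))\otimes V_{\omega_i})$ provides
equivariant divisor classes $H_\mu$, additive in the weight $\mu$. They
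restrict to $y_\mu-\pair\mu{d_\infty}\hbar$ on $\cF_{d_0,d_\infty}$.

\begin{stmt}{Fact 1.3 [Peterson lift]}
{\rm([Wo: Lemma/Definition 1, Theorem 3 and its proof].)}
An effective $d\in H_2(G/P)$ has a unique lift $d_B\in H_2(G/B)$ with
$\pair\beta{d_B}\in\{0,-1\}$ for all $\beta\in R_P^+$, and $d_B$ is effective.
Define $P'\subset P$ by $R_{P'}^+=\{\beta\in R_P^+:\pair\beta{d_B}=0\}$.
The lifts of degree $d_B$ of a general map $\PP^1\to G/P$ of degree $d$ form a
copy of $P'/B$. Evaluation at a point of $\PP^1$ identifies it with a fiber of
$G/B\to G/P'$.
\end{stmt}

\topic{The unfolded diagram.}
Let $r\in\{1,2,3\}$ be the largest multiplicity of a bond in the Dynkin diagram
of $G$. Split $I=I_\lng\sqcup I_\sh$ into long and short simple roots, with
$I_\sh=\emptyset$ if $r=1$. Take one copy of $I_\sh$ and $r$ copies of
$I_\lng$, and replace the multiple bond by one simple bond to each copy. This
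gives a simply laced diagram $\widetilde I$, as in [B-F2]:
\[
 B_n,\ C_n,\ F_4,\ G_2\quad\longmapsto\quad A_{2n-1},\ D_{n+1},\ E_6,\ D_4 .
\]
Let $\sigma$ permute the copies cyclically. Regard $I$ as a subset of
$\widetilde I$ through one copy, and give the node $\sigma^hi$ the label
$i\in I$. Define a $\sigma$-invariant bilinear form on $\Z^{\widetilde I}$ by
\[
 \ep(i,j)=\begin{cases}
  \ \ 1& i=j,\\
  -1& \text{$i,j$ are adjacent and $i$ has the larger label},\\
  \ \ 0&\text{otherwise.}\end{cases}
\]
Thus $\ep(i,j)+\ep(j,i)$ is the Cartan matrix of $\widetilde I$.

\topic{Conventions.}
For $m\in\Z$ put
\[
 (u;q)_m=\prod_{k\ge0}\frac{1-q^ku}{1-q^{m+k}u}\,,\qquad
 (y\,|\,\hbar)_m=\frac{\prod_{k\le m}(y+k\hbar)}{\prod_{k\le0}(y+k\hbar)}\,.
\]
For a vector $n\ge0$ put $(q)_n=\prod_i(q;q)_{n_i}$. For a coweight $\lambda$,
the symbol $zq^\lambda$ denotes the substitution
$z^\mu\mapsto q^{\pair\mu\lambda}z^\mu$.

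\section{A recursion for $G/B$ in every type.}

We show that $J$ is fixed by an explicit triangular operator.

\subsection{The operator $\cT$.}

Write $e\in\N^I$ as $e'+e''$, with $e'$ supported on $I_\lng$ and $e''$ on
$I_\sh$. On power series in $Q$ define
\[
 \gamma_\lng Q^e=q^{\ep(e',e')}\prod_{i\in I_\lng}z^{e_i\alpha_i}\cdot Q^e,
 \qquad
 \gamma_\sh Q^e=q^{\ep(e,e)-\ep(e',e')}\prod_{i\in I_\sh}z^{e_i\alpha_i}\cdot Q^e .
\]
Let $\cE_\lng$ and $\cE_\sh$ be the multiplications by
$\sum_{e'}Q^{e'}/(q)_{e'}$ and $\sum_{e''}Q^{e''}/(q)_{e''}$. Put
\begin{equation}\label{T}
 \cT_z=\cE_\lng\gamma_\lng\,(\cE_\sh\gamma_\sh)^r
      =(\cE_\lng\cE_\sh\gamma_\lng\gamma_\sh)\,(\cE_\sh\gamma_\sh)^{r-1}.
\end{equation}
The two expressions agree because $\gamma_\lng$ commutes with $\cE_\sh$.

Let $(\ ,\ )$ be the $W$-invariant form on the coroot lattice with
$(\alpha_i^\vee,\alpha_i^\vee)=2$ for $i\in I_\lng$. Let $e^*$ be the weight
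$(e,\cdot\,)$. Then
$e^*=\sum_{I_\lng}e_i\alpha_i+r\sum_{I_\sh}e_i\alpha_i$, and
\begin{equation}\label{diag}
 \cT_zQ^e=q^{(e,e)/2}z^{e^*}Q^e+\text{terms of higher degree}.
\end{equation}

\begin{stmt}{Lemma 2.1.1 [covariance]}
If $q^kz^\beta=1$, then
$\cT_z\circ Q^{k\beta^\vee}=Q^{k\beta^\vee}\circ\cT_{s_\beta z}$.
\end{stmt}

\begin{pf}
Fix $f\in\N^I$. If $r>1$, let $i\in I_\lng$ and $j\in I_\sh$ be the ends of the
multiple bond and put $KQ^e=q^{e_if_j}Q^e$. If $r=1$, put $K=1$.
Expand the quadratic forms at $e+f$, using $\pair{\alpha_i}{\alpha_j^\vee}=-r$
and $\pair{\alpha_j}{\alpha_i^\vee}=-1$. This gives
\[
 \gamma_\lng(z)\,Q^f=c_\lng\,Q^f\gamma_\lng(zq^f)K^r,\qquad
 \gamma_\sh(z)\,Q^f=c_\sh\,Q^f\gamma_\sh(zq^f)K^{-1},
\]
where $c_\lng,c_\sh$ are the eigenvalues of $\gamma_\lng(z),\gamma_\sh(z)$ on
$Q^f$. The operator $K$ commutes with $\cE_\sh$ and $\gamma_\sh$, so its powers
cancel:
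\[
 \cT_z\circ Q^f=q^{(f,f)/2}z^{f^*}\,Q^f\circ\cT_{zq^f}.
\]
For $f=k\beta^\vee$ the scalar is
$(q^kz^\beta)^{k(\beta^\vee,\beta^\vee)/2}=1$, and $zq^f=s_\beta z$.
\end{pf}

\subsection{The series $J$ as a fixed vector of $\cT$.}

Let $J^\sh$ be the part of $J$ with $d$ supported on $I_\sh$. It is the series
$J$ of the Levi subgroup with simple roots $I_\sh$, which has type $A$; it
equals $1$ if $r=1$. Introduce a parameter $\xi$ by replacing $z^{\alpha_i}$
with $\xi z^{\alpha_i}$ for all $i\in I_\lng$.

\begin{stmt}{Lemma 2.2.1 [two limits]}
As $\xi\to0$, the series $J$ tends to $\cE_\lng J^\sh$. As $\xi\to\infty$, each
$\xi^{|d'|}J_d$ stays bounded.
\end{stmt}

\begin{pf}
The grading of the domain $\C[Z^d]$ by powers of $\xi$ is non-negative. Its
degree zero part is therefore the coordinate ring of the reduced locus where
all coordinates of positive degree vanish. On this locus, $g_i$ is a monic
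polynomial times the highest vector for $i\in I_\lng$. For $i\in I_\sh$ it takes
values in the Levi submodule generated by the highest vector. The Pl\"ucker
relations are homogeneous in each $g_i$. So the locus is the product of
$Z^{d''}$ with the spaces of monic polynomials of degrees $d_i$, $i\in I_\lng$.
Its character is $J_{d''}/(q)_{d'}$, which proves the first claim.

By Fact 1.1(1), $Z^d$ is normal and Cohen--Macaulay of even dimension. By graded
local duality, $J_d(z^{-1},q^{-1})$ is the character of its canonical module,
which consists of the top forms on the smooth locus. Pull such a form back to
the trivial bundle of Fact 1.1(2). It becomes a regular function times the
wedge of the differentials of all coordinates, so its $\xi$-degree is at least
$|d'|$. This proves the second claim.
\end{pf}

\begin{stmt}{Proposition 2.2.2 [recursion]}
For every $G$ one has $\cT_zJ=J$.
\end{stmt}

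\begin{pf}
We run the argument first for $r=1$, where $J^\sh=1$, and then for $r>1$.
In both cases we may therefore assume $\cE_\sh\gamma_\sh J^\sh=J^\sh$.

Let $D=\cT_zJ-J=\sum D_dQ^d$, and suppose that $D_e=0$ whenever $|e|<|d|$.
The entries of $\cT_z$ have no poles in $q\in\C^\times$ except at roots of
unity. By Fact 1.2 and Lemma 2.1.1, any other pole $q_0$ of $D$ is simple, and
\[
 \operatorname{Res}_{q=q_0}D(z,q)=C\cdot Q^{k\beta^\vee}D(s_\beta z,q_0).
\]
The coefficient of $Q^d$ on the right vanishes by induction. Hence all factors
$1-q^kz^\gamma$ with $\gamma\ne0$ cancel from the denominator of $D_d$.
So $D_d$ is a Laurent polynomial in $z$ over $\Q(q)$.

By \eqref{T}, the coefficient of $Q^d$ in $\cT_zJ$ is a linear combination of
the $\xi^{|e'|}J_e$ with coefficients independent of $\xi$. By Lemma 2.2.1,
$D_d$ is bounded as $\xi\to\infty$. As $\xi\to0$, the operator $\gamma_\lng$
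tends to the projection onto the monomials with $e'=0$. So $\cT_zJ$ tends to
$\cE_\lng(\cE_\sh\gamma_\sh)^rJ^\sh=\cE_\lng J^\sh$, which is also the limit of
$J$. Thus the Laurent polynomial $D_d$ is bounded at $\xi=\infty$ and vanishes
at $\xi=0$. It is therefore zero.
\end{pf}

\section{An exact computation of $J_d$ from a twisted trace.}

We now construct a fixed vector of $\cT$ directly. A reader interested only in
simply laced groups may put $\sigma=1$, $\overline m=m$ and $p=0$ in the
formulas of Sec.~3.3.

\subsection{The quantum torus of a reduced word.}

Fix a reduced word $(i_1,\ldots,i_N)$ for the longest element of $W$. The
positive roots are $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and
telescoping gives
\begin{equation}\label{tele}
 \beta_k+\sum_{k'<k}\pair{\alpha_{i_k}}{\alpha^\vee_{i_{k'}}}\,\beta_{k'}
 =\alpha_{i_k}.
\end{equation}
Replace each $i_k$ by its $\sigma$-orbit $i_k,\sigma i_k,\ldots$, which we call
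the $k$-th \emph{block}. The result $(\iota_1,\ldots,\iota_{\widetilde N})$ is a
reduced word for the longest element of the Weyl group of $\widetilde I$.
The automorphism $\sigma$ permutes the letters of each block, and so acts on
$\Z^{\widetilde N}$.

Let $\mathbf b_l$ be the basis vector of the $l$-th letter, and $\mathbf e_k$
that of the first letter of the $k$-th block. The $\mathbf e_k$ span a
sublattice $\Z^N$. For $m\in\Z^{\widetilde N}$ let $\overline m_k$ be the sum of
its entries in the $k$-th block, and put
\[
 \overline m=\sum_k\overline m_k\mathbf e_k,\qquad
 \wt m=\sum_lm_l\,\iota_l\in\Z^{\widetilde I},\qquad
 \Omega(m,m')=\sum_{l>l'}\ep(\iota_l,\iota_{l'})\,m_lm'_{l'} .
\]
The form $\Omega$ is $\sigma$-invariant, because two letters of one block
contribute zero.

Let $v=q^{1/2}$. The \emph{quantum torus} $\cA$ is the $\Q(v)$-algebra with basis
$x^m$, $m\in\Z^{\widetilde N}$, and product $x^mx^{m'}=q^{\Omega(m,m')}x^{m+m'}$.
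The rule $x^m\mapsto x^{\sigma m}$ is an automorphism $\sigma$ of $\cA$. Put
$x_l=x^{\mathbf b_l}$ and $X_i=\sum_{\iota_l=i}x_l$ for $i\in\widetilde I$.
For $a\in\N^I$, the $q$-multinomial theorem and the vanishing of $\ep(i,j)$ for
$i<j$ give
\begin{equation}\label{vac}
 X^{(a)}:=\frac{X_1^{a_1}\cdots X_\ell^{a_\ell}}{(q)_a}
 =\sum_{n\in\N^N,\ \wt n=a}\frac{x^n}{(q)_n}\,.
\end{equation}

Now fix $j\in I$. Consider the quantum group of $\widetilde I$ with parameter
$v$ and Chevalley generators $E_i,F_i$. Let $V$ be its irreducible module with
fundamental highest weight $\varpi_j$, and $u_+$ a highest vector. A vector has
\emph{depth} $\nu\in\N^{\widetilde I}$ if its weight is $\varpi_j$ minus the
combination of simple roots with coefficients $\nu$. On such a vector put
\[
 \mathsf f_iu=v^{\ep(i,\nu)-\nu_i}F_iu,\qquad
 \mathsf e_iu=(v-v^{-1})\,v^{\nu_i-\ep(\nu,i)-\delta_{ij}}E_iu .
\]
Let $\mathsf f_i^{[n]}=(1-q)^n\mathsf f_i^n/(q)_n$. Write $\langle u\rangle$ for
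the coefficient in $u$ of a fixed lowest weight vector, and define
\[
 \phi(u)=\sum_{n\in\N^{\widetilde N}}
 \big\langle\,\mathsf f_{\iota_{\widetilde N}}^{[n_{\widetilde N}]}\cdots
 \mathsf f_{\iota_1}^{[n_1]}u\,\big\rangle\,x^n\ \in\cA .
\]

\begin{stmt}{Definition/Lemma 3.1.1 [the elements $Y_j$]}
The element $\phi(u_+)$ is a non-zero multiple of one monomial. So we may define
\[
 Y_j=\phi(\mathsf f_ju_+)\,\phi(u_+)^{-1}\in\cA .
\]
All monomials of $Y_j$ have weight $-j$, and their coefficients lie in
$\N[v^{\pm1}]$.
\end{stmt}

\begin{pf}
Let $\mu_l=s_{\iota_l}\cdots s_{\iota_1}\varpi_j$. After the first $l$ operators
are applied to $u_+$, the vector lies in the Demazure module of $\mu_l$ [Kas],
all of whose weights are $\ge\mu_l$. Suppose that it is non-zero of weight
$\mu_l$. The weight of the preceding vector then lies on the root string from
$\mu_l$ to $\mu_{l-1}$ and is $\ge\mu_{l-1}$, so it equals $\mu_{l-1}$.
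Descending induction from $l=\widetilde N$ leaves exactly one $n$. For this $n$
the operators run through the extremal vectors, so the coefficient is non-zero.

The element $Y_j$ does not depend on the scaling of the highest and lowest
vectors. Choose both in the canonical basis. Then the coefficient of
$\phi(u_+)$ is a power of $v$. Since $\widetilde I$ is simply laced, the divided
powers of the $F_i$ have matrices over $\N[v^{\pm1}]$ in this basis
[Lu: Theorem 22.1.7]. On each weight space they differ from the
$\mathsf f_i^{[n]}$ by powers of $v$. The claim on weights is clear.
\end{pf}

\begin{stmt}{Lemma 3.1.2 [$q$-boson relations]}
For $i\in\widetilde I$ and $j\in I$,
\[
 Y_jX_i=q^{\ep(i,j)}X_iY_j+\delta_{ij}(1-q).
\]
\end{stmt}

\begin{pf}
The relations of the quantum group show that $\mathsf e_i$ commutes with
$\mathsf f_{i'}$ for $i'\ne i$, and that $[\mathsf e_i,\mathsf f_i]$ acts in
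depth $\nu$ by $q^{-\ep(\nu,i)}-q^{\ep(i,\nu)-\delta_{ij}}$. Hence, in depth $\nu$,
\begin{equation}\label{comm}
 [\mathsf e_i,\mathsf f_i^{[n+1]}]
 =\big(q^{-\ep(\nu,i)-n}-q^{\ep(i,\nu)-\delta_{ij}}\big)\,\mathsf f_i^{[n]} .
\end{equation}
Let $u$ have depth $\nu$, and let $\nu^-$ be the depth of the lowest vector.
Take a monomial $x^n$ of $\phi(u)$ and a letter $l$ with $\iota_l=i$. Put
$\nu'=\nu+\sum_{l'<l}n_{l'}\iota_{l'}$. Since $\nu+\wt n=\nu^-$, we have
$\Omega(\mathbf b_l,n)=\ep(i,\nu'-\nu)$ and
$\Omega(n,\mathbf b_l)=\ep(\nu^--\nu',i)-n_l$. Therefore
\[
 q^{-\ep(\nu^-,i)}x^nx_l-q^{\ep(i,\nu)-\delta_{ij}}x_lx^n
 =\big(q^{-\ep(\nu',i)-n_l}-q^{\ep(i,\nu')-\delta_{ij}}\big)\,x^{n+\mathbf b_l}.
\]
The scalar on the right is the one that \eqref{comm} produces at the $l$-th
letter. Now $\langle\mathsf e_iu'\rangle=0$ for all $u'\in V$. Insert
$\mathsf e_i$ on the left of the operators in the definition of $\phi(u)$ and
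move it to the right. We obtain
\[
 0=\phi(\mathsf e_iu)+q^{-\ep(\nu^-,i)}\phi(u)X_i
   -q^{\ep(i,\nu)-\delta_{ij}}X_i\phi(u).
\]
Apply this to $u_+$ and to $\mathsf f_ju_+$, noting that
$\mathsf e_i\mathsf f_ju_+=\delta_{ij}(1-q^{-1})u_+$. With
$c=q^{\ep(\nu^-,i)-\delta_{ij}}$ the results are
\begin{align*}
 \phi(u_+)X_i&=c\,X_i\phi(u_+),\\
 \phi(\mathsf f_ju_+)X_i&=c\,\big(q^{\ep(i,j)}X_i\phi(\mathsf f_ju_+)
     +\delta_{ij}(1-q)\phi(u_+)\big).
\end{align*}
The lemma follows on multiplying the second identity by $\phi(u_+)^{-1}$ on the
right and using the first.
\end{pf}

For $d\in\N^I$ put $Y^{(d)}=Y_1^{d_1}\cdots Y_\ell^{d_\ell}/(q)_d$.
Let $I_h$ be the set of $i\in I$ fixed by $\sigma^h$. Thus $I_0=I$, and
$I_h=I_\sh$ for $0<h<r$.

\begin{stmt}{Corollary 3.1.3 [reordering]}
For $a,d\in\N^I$ and $0\le h<r$,
\[
 Y^{(d)}\,\sigma^h(X^{(a+d)})
 =\sum_e\frac{q^{\ep(\sigma^h(a+e),\,e)}}{(q)_{d-e}}\;
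  \sigma^h(X^{(a+e)})\,Y^{(e)},
\]
where $e$ runs over $\N^I$ subject to $d-e\in\N^{I_h}$.
\end{stmt}

\begin{pf}
If $YX=qXY+1-q$, then $YX^c=q^cX^cY+(1-q^c)X^{c-1}$. Induction on $b$ gives
\[
 \frac{Y^b}{(q)_b}\frac{X^c}{(q)_c}
 =\sum_k\frac{q^{(b-k)(c-k)}}{(q)_k}\,
  \frac{X^{c-k}}{(q)_{c-k}}\frac{Y^{b-k}}{(q)_{b-k}}\,.
\]
Move the powers of $Y_\ell,Y_{\ell-1},\ldots,Y_1$ to the right, in this order.
The power of $Y_j$ commutes with $X_{\sigma^hi}$ for $i<j$. At $i=j$ use the
displayed identity with $k=d_j-e_j$ if $j\in I_h$; otherwise the two factors
commute and $e_j=d_j$. For $i>j$ the exponents have already dropped to $e_j$ and
$a_i+e_i$. So that passage contributes $q^{\ep(\sigma^hi,j)(a_i+e_i)e_j}$.
\end{pf}

\subsection{The twisted trace.}

Fix a dominant coweight $\lambda$. Put
$n=\sum_k\pair{\beta_k}\lambda\,\mathbf e_k\in\N^N$ and $a=\wt n\in\N^I$.
Define a linear form $\kappa$ on $\Z^{\widetilde I}$ by
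\begin{equation}\label{kappa}
 \kappa(\sigma^hi)=-\ep(\sigma^ha,i)+
 \begin{cases}\pair{\alpha_i}\lambda& i\in I_h,\\ 0& i\notin I_h,\end{cases}
 \qquad i\in I,\quad 0\le h<r .
\end{equation}
For $i\in I_\sh$ the right side does not depend on $h$, so $\kappa$ is well
defined. The vectors $m$ with $\overline m=n$ are exactly those of the form
$n+\sigma p-p$. Put
\[
 \Theta(p)=\Omega(p,n-p)-\Omega(n-p,\sigma p)-\kappa(\wt p).
\]

\begin{stmt}{Definition/Lemma 3.2.1 [twisted trace]}
There is a linear form $\tau$ on $\cA$ with
\[
 \tau(x^{n+\sigma p-p})=q^{\Theta(p)},\qquad
 \tau(x^m)=0\ \text{ if }\ \overline m\ne n .
\]
It satisfies $\tau(x^pg)=q^{\kappa(\wt p)}\,\tau(g\,x^{\sigma p})$ for all
$p\in\Z^{\widetilde N}$ and $g\in\cA$.
\end{stmt}

\begin{pf}
The invariance of $\Omega$ gives
\begin{equation}\label{cocycle}
 \Theta(p+p')=\Theta(p)+\Theta(p')
  +\Omega(p,\sigma p'-p')-\Omega(\sigma p'-p',\sigma p).
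\end{equation}
So $\tau$ is well defined once $\Theta$ vanishes on generators of the lattice of
$\sigma$-invariant vectors. Let $p$ be the sum of the letters of the $k$-th
block, and $\rho=\wt p$. Then $\ep(i_k,\rho)=1$, and
$\ep(\rho,j)+\ep(j,\rho)=\pair{\alpha_{i_k}}{\alpha_j^\vee}$ for $j\in I$. Hence
\begin{align*}
 \Omega(p,n)-\Omega(n,p)
 &=\sum_{k'<k}\ep(\rho,i_{k'})n_{k'}-\sum_{k'>k}\ep(i_{k'},\rho)n_{k'}\\
 &=n_k+\sum_{k'<k}\pair{\alpha_{i_k}}{\alpha^\vee_{i_{k'}}}n_{k'}-\ep(a,\rho).
\end{align*}
By \eqref{tele} this is $\pair{\alpha_{i_k}}\lambda-\ep(a,\rho)$, which is
$\kappa(\rho)$ by \eqref{kappa}. So $\Theta(p)=0$.

It suffices to check the trace identity when $g$ is a monomial. Both sides
vanish unless $g=x^{m-p}$ with $m=n+\sigma p'-p'$. In that case the identity reads
\[
 \Omega(p,m-p)+\Theta(p')=\kappa(\wt p)+\Omega(m-p,\sigma p)+\Theta(p+p'),
\]
which is \eqref{cocycle}.
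\end{pf}

\subsection{An exact expression for $G/B$.}

Define $c_{d,m}(q)\in\N[q^{\pm1/2}]$ by the finite expansion
\[
 Y_1^{d_1}\cdots Y_\ell^{d_\ell}=\sum_{\wt m=d}c_{d,m}(q)\,(x^m)^{-1}.
\]
For each such $m$ choose $p\in\Z^{\widetilde N}$ with
\[
 \sigma p-p=\overline m-m,\qquad \wt p=0 .
\]
This is possible. Indeed, any solution of the first equation has
$\sigma$-invariant weight, since $\wt\overline m=\wt m$, and one can subtract a
$\sigma$-invariant vector of that weight. Put
\[
 \theta(m)=\Omega(p-m,\overline m-m),\qquad
 \eta(m)=\sum_{k=1}^N\big(\Omega(p-m,\mathbf e_k)-\Omega(\mathbf e_k,\sigma p)\big)\beta_k .
\]
These do not depend on the choice of $p$, by \eqref{term} below. For simply
laced $G$ they reduce to $\theta=0$ and
$\eta(m)=-\sum_{l>k}\ep(i_l,i_k)m_l\beta_k$.

\begin{stmt}{Theorem 3.3.1 [exact formula for $G/B$]}
For every simple group $G$ and every $d\in\N^I$,
\[
 J_d=\frac1{(q)_d}\sum_m
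 \frac{c_{d,m}(q)\,q^{\theta(m)}z^{\eta(m)}}
      {\prod_{k=1}^N(qz^{\beta_k};q)_{\overline m_k}}\,,
 \qquad
 \one_d=\frac1{\hbar^{|d|}\prod_id_i!}\sum_m
 \frac{c_{d,m}(1)}{\prod_{k=1}^N(y_{\beta_k}\,|\,\hbar)_{\overline m_k}}\,.
\]
\end{stmt}

\begin{pf}
Fix $\lambda$, $n$, $a$ and $\tau$ as in Sec.~3.2, and specialize
$z^\mu=q^{\pair\mu\lambda}$. Consider the series
\[
 S_h=\sum_dS_{h,d}\,Q^d,\qquad S_{h,d}=\tau\big(Y^{(d)}\sigma^h(X^{(a+d)})\big).
\]
Apply Corollary 3.1.3, and then move $\sigma^h(X^{(a+e)})$ around the trace by
Lemma 3.2.1. By \eqref{kappa} we get, for $0\le h<r$,
\[
 S_{h,d}=q^{\kappa(\sigma^ha)}\sum_{d-e\in\N^{I_h}}
 \frac{q^{\ep(\sigma^he,e)}\prod_{i\in I_h}z^{e_i\alpha_i}}{(q)_{d-e}}\;S_{h+1,e}.
\]
For $0<h<r$ one has $\ep(\sigma^he,e)=\ep(e,e)-\ep(e',e')$, since different
copies of $I_\lng$ are not adjacent. So, up to constant factors,
\[
 S_0=\cE_\lng\cE_\sh\gamma_\lng\gamma_\sh\,S_1,\qquad
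 S_h=\cE_\sh\gamma_\sh\,S_{h+1}\quad(0<h<r).
\]
As $S_r=S_0$, it follows from \eqref{T} that $S_0$ is a constant multiple of
$\cT_zS_0$. The constant is $1$, because $S_{0,0}=1/(q)_n\ne0$ by \eqref{vac}.

By \eqref{diag} the diagonal entries of $\cT_z$ are $q^{(e,e)/2+(e,\lambda)}$.
They differ from $1$ for $e\ne0$. So $\cT_z$ has only one fixed vector with
constant term $1$. The denominators of $J$ do not vanish under our
specialization. Proposition 2.2.2 therefore gives
\[
 J_d(q^\lambda,q)=(q)_n\,\tau\big(Y^{(d)}X^{(a+d)}\big).
\]

It remains to expand the right side. The only monomial of \eqref{vac} that pairs
non-trivially with $(x^m)^{-1}$ is $x^{n+\overline m}$. Since $\wt p=0$,
\begin{equation}\label{term}
 \tau\big((x^m)^{-1}x^{n+\overline m}\big)
 =q^{\Theta(p)-\Omega(m,\,n+\overline m-m)}
 =q^{\theta(m)+\pair{\eta(m)}\lambda}.
\end{equation}
Its coefficient is
$(q)_n/(q)_{n+\overline m}=\prod_k1/(qz^{\beta_k};q)_{\overline m_k}$. If
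$n+\overline m$ has a negative entry, the monomial is absent and this product is
zero as well. So the first formula holds at $z=q^\lambda$ for all dominant
$\lambda$. The points $(q^\lambda,q)$ are Zariski dense, so it holds
identically. The second formula follows term by term from \eqref{limit},
because $\sum_k\overline m_k=|d|$.
\end{pf}

\begin{plain}{Example 3.3.2 [type $B_2$]}
Let $\alpha_1$ be short and $\alpha_2$ long, and take the word $(1,2,1,2)$.
The roots $\beta_k$ are $\alpha_1$, $2\alpha_1+\alpha_2$, $\alpha_1+\alpha_2$,
$\alpha_2$; write $z_k=z^{\beta_k}$. Name the variables by blocks as
$x_1;\ x_2,x_2';\ x_3;\ x_4,x_4'$. Then
\[
 Y_1=x_1^{-1},\qquad Y_2=(x_3x_4'+x_1x_4'+x_1x_2')(x_2x_3x_4')^{-1}.
\]
The theorem gives
\begin{align*}
 (1-q)J_{(0,1)}&=\frac{z_1}{1-qz_2}+\frac{1-z_1}{(1-qz_2)(1-qz_3)}
   +\frac{qz_4(1-z_1)}{(1-qz_3)(1-qz_4)}\,,\\
 (1-q)^2J_{(1,1)}&=\frac{qz_1}{(1-qz_1)(1-qz_2)}+\frac1{(1-qz_2)(1-qz_3)}
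   +\frac{qz_4}{(1-qz_3)(1-qz_4)}\,.
\end{align*}
The first sum collapses to $1/(1-qz_4)$, as it must, since
$Z^{(0,1)}=\mathbb A^2$.
\end{plain}

\begin{stmt}{Corollary 3.3.3 [positivity]}
For every $G$ and $d$, the function $(q)_d^2\,J_d(1,q)$ is a polynomial in $q$
with non-negative integer coefficients.
\end{stmt}

\begin{pf}
By the theorem it equals
$\sum_{\overline m\ge0}c_{d,m}(q)\,q^{\theta(m)}\,(q)_d/(q)_{\overline m}$.
The last ratio is a product of $q$-multinomial coefficients, because
$\wt\overline m=d$. So the sum lies in $\N[q^{\pm1/2}]$. By Fact 1.1 it is also
a power series in $q$.
\end{pf}

For simply laced $G$, Labelle [Lab] proved that this function is a polynomial
and conjectured the positivity of its coefficients. For the other groups his
conjecture concerns the twisted spaces of [B-F2], which we do not treat.

\subsection{An exact expression for $G/P$.}

Let $d\in H_2(G/P)$ be effective, with $d_B$ and $P'$ as in Fact 1.3. In the sums
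below, $e$ runs over the finitely many $e\in\N^{I_P}$ with $e\le d_B$. Put
\[
 \Xi_d=\frac1{|W_{P'}|}\sum_e\one_{d_B-e}(\hbar)\,\one_e(-\hbar)
  \prod_{\beta\in R_{P'}^+}\big(y_\beta-\pair\beta e\hbar\big).
\]

\begin{stmt}{Theorem 3.4.1 [exact formula for $G/P$]}
For every $G$, $P$ and $d$,
\[
 J_d^{G/P}=\sum_{w\in W_P}w\,
 \frac{\sum_eJ_{d_B-e}(z,q)\,J_e(z,q^{-1})}{\prod_{\beta\in R_P^+}(1-z^\beta)}\,,
 \qquad
 \one_d^{G/P}=\sum_{w\in W_P}w\,\frac{\Xi_d}{\prod_{\beta\in R_P^+}y_\beta}\,,
\]
where the classes on the right are the finite sums of Theorem 3.3.1.
\end{stmt}

\begin{pf}
Composition with $\pi$ and stabilization define an equivariant morphism
\[
 \Pi:M_{d_B}(G/B)\longrightarrow M_d(G/P).
\]
Both spaces are irreducible, and the graphs of maps are dense in both. By
Fact 1.3, $\Pi$ is surjective with general fiber $P'/B$.

The coarse moduli spaces are projective and have quotient singularities, hence
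rational singularities. We use the following form of Koll\'ar's theorem
[B-M: Theorem 3.1]. A surjective torus-equivariant morphism of projective
varieties with rational singularities, whose general fiber is an irreducible
rational variety, pushes $[\mathcal O]$ forward to $[\mathcal O]$ in equivariant
$K$-theory. Hence $\Pi_*[\mathcal O]=[\mathcal O]$.

Localize this identity with respect to $\C^\times$, and compare the parts
supported on $\cF_{d,0}\subset M_d(G/P)$. The locus $\cF_{d_B-e,e}$ maps into
$\cF_{d,0}$ exactly when $\pi_*e=0$, that is, when $e\in\N^{I_P}$. Push both parts
forward to $G/P$. By \eqref{local},
\[
 J^{G/P}_d=\pi_*\sum_eJ_{d_B-e}(z,q)\,J_e(z,q^{-1}).
\]
With \eqref{push} this is the first formula.

In cohomology use the class $\Upsilon=\prod_{\beta\in R_{P'}^+}H_\beta$, whose
degree is the relative dimension of $\Pi$. On the locus of graphs of maps,
$H_\beta$ is, non-equivariantly, the pull-back of $y_\beta$ under evaluation at
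a point. So $\Upsilon$ restricts to the top Chern class of the tangent bundle on
a general fiber $P'/B$. Hence $\Pi_*\Upsilon=|W_{P'}|$. On $\cF_{d_B-e,e}$ it
restricts to $\prod_{\beta\in R_{P'}^+}(y_\beta-\pair\beta e\hbar)$. The same
comparison now gives $\one_d^{G/P}=\pi_*\Xi_d$.
\end{pf}

Let $H\cdot t=\sum_{i\notin I_P}t_iy_{\omega_i}$. The projection formula and
\eqref{push}, applied to $G/B\to\mathrm{pt}$, give the main formula of [L-L-Y]
in a form valid for all types.

\begin{stmt}{Corollary 3.4.2 [the integral]}
For every $X=G/P$, the equivariant integral is
\[
 \int_Xe^{H\cdot t}\cap\one^X_d
 =\sum_{w\in W}w\,\frac{\exp(H\cdot t)\;\Xi_d}{\prod_{\beta\in R^+}y_\beta}\,.
\]
The right side is regular at $y=0$, and its value there is the ordinary integral.
\end{stmt}

\section{Remarks on the Hori--Vafa conjecture.}

In the form recorded in [L-L-Y: Conjecture 4.1], the conjecture asks that the
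series of a homogeneous space be recovered from those of simpler ones, such as
products of projective spaces, and likewise for twisted series. It does not
prescribe the operation. We explain what the results above provide.

\heading{Untwisted series.}
For $m\ge0$, the factor $1/(qz^\beta;q)_m$ is $(q)_m$ times the coefficient $J_m$
of the invariant projective line with cotangent character $z^\beta$.
Theorem 3.3.1 thus builds the series of any $G/B$ linearly from the terms of the
series of $(\PP^1)^N$, normalized in this way and continued to negative degrees.
Theorem 3.4.1 passes to $G/P$. The product over roots in $\Xi_d$ plays the role
of the Vandermonde differential operator in the Hori--Vafa formula for
Grassmannians.

\heading{Twisted series.}
Let $\mathcal V$ be a globally generated homogeneous bundle on $G/P$ and $b$ a
characteristic class. Let $\mathcal V_d$ be the bundle with fiber
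$H^0(C,f^*\mathcal V)$ at a stable map $f:C\to G/P$. Put $A_0=b(\mathcal V)$ and
$A_d=\ev_*\big(b(\mathcal V_d)/(\hbar(\hbar-\psi))\big)$.
The second formula of Theorem 3.4.1 computes $A_d$ if $\one_{d_B-e}(\hbar)$ is
replaced by the class $A_{d_B-e}$ of $\pi^*\mathcal V$. To see this, multiply
$\Upsilon$ by $\Pi^*b(\mathcal V_d)$ in the proof, and note that
$\pi^*\mathcal V$ is trivial on the curve attached over $\infty$.
Since $\pi^*\mathcal V$ is filtered by line bundles, the problem is reduced to
the split case on $G/B$. For the equivariant Euler class, that is the setting of
the quantum Lefschetz theorem [C-G].

\heading{A remaining question.}
For $P\ne B$, the terms in Theorem 3.4.1 have poles along roots of the Levi
subgroup, and these cancel only in the sum. We have not obtained a version of
Theorem 3.3.1 for $G/P$ in which every term has just $\dim G/P$ Pochhammer
symbols. Such a formula would be a natural $K$-theoretic counterpart of
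Rietsch's parabolic mirror.

\end{document}
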